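\documentclass{article}
\usepackage[a4paper,margin=90pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amsfonts,booktabs,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\E}{\mathbb{E}}

\title{Anyprice Shares for XOS Valuations and Arbitrary Entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fair allocation of indivisible items to agents with arbitrary
entitlements and fractionally subadditive (XOS) valuations. This class contains
hereditary set system valuations, even when each agent has her own set system.
We prove that every agent can be given $1/4$ of her anyprice share, improving on
the $1/6$ guarantee of Feige and Grinberg. The proof is a local search in which
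each bundle is scored by how much of it can be taken away before its owner is
dissatisfied. Given an oracle for maximising value under a budget, it finds a
$(1/4-\epsilon)$-approximate allocation without computing any share. We also
show that an agent with entitlement $b$ can be given $1/(2-b)$ of her anyprice
share, less the value of one item. Both guarantees hold under arbitrary
agent-specific hereditary constraints. Whether the upper bound of $1/2$ can be
met exactly remains open.
\end{abstract}

\section{Introduction}

Those who share a resource often have unequal claims to it. Partners own
different stakes in a firm, and departments of different sizes compete for the
same rooms. They may also differ in what they can use, as each has her own
budget or timetable. A useful fairness guarantee should allow for both kinds of
asymmetry.

For indivisible items and equal claims, a standard benchmark is the
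\emph{maximin share} (MMS) of Budish~\cite{Budish}. It is the value an agent can
secure by partitioning the items and taking the worst part. The \emph{anyprice
share} (APS) of Babaioff, Ezra and Feige~\cite{BEF} covers unequal claims. It is
the value she can secure by spending her entitlement at adversarial prices. With
equal entitlements, the APS is at least the MMS.

Restrictions on use can be modelled by \emph{hereditary set systems}, that is,
families of usable bundles closed under taking subsets. When all agents have the
same system, Li and Vetta~\cite{LV} guaranteed $11/30$ of the MMS.
Hummel~\cite{Hummel} raised this to $n/(2n-1)$ for $n$ agents and extended it to
nested systems. His lone divider argument needs a bundle built by one agent to
be usable by those who remain, and it needs equal entitlements. For unrelated
systems he showed that no ratio above $1/2$ is possible, and noted that his
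positive results do not readily extend.

In this paper we drop both assumptions. Valuations based on unrelated set
systems are XOS, and we treat all XOS valuations. To our knowledge, the best
previous guarantee for this class under arbitrary entitlements is the $1/6$ of
Feige and Grinberg~\cite{FG25}.

\subsection{Contributions}

Our main result, proved in Section~\ref{sec:existence}, is that a
$1/4$-approximate APS allocation always exists. Table~\ref{tab:results} gives an
overview.

Unequal entitlements are difficult because of large items. With equal
entitlements, an agent who is content with a single item can be given that item
and removed. This step fails when entitlements differ~\cite{FG25}, so single
items and large bundles must compete within one argument. We give every bundle a
score between $0$ and $1$, in such a way that losing items costs its owner no
more than a linear price. An acceptable single item has score $1$. The key step
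shows that a bundle worth four times the target, with no acceptable single item,
splits into two parts whose scores sum to at least $1$. The split may be
unbalanced, but any imbalance forces a gap in the subset sums of the parts, and
this gap pays for it. Indivisibility therefore causes no loss.

Section~\ref{sec:algorithm} turns the proof into an algorithm.
Section~\ref{sec:small} shows that the ratio rises to $1/(2-b)$, for entitlement
$b$, if the value of one item is forgiven. For $b=1/n$ this is Hummel's ratio
$n/(2n-1)$. Section~\ref{sec:constraints} applies the results to constrained
fair allocation.

We do not determine the optimal ratio. Nor do we improve the best MMS guarantee
for XOS valuations with equal entitlements, which is $5/16$~\cite{LS}, or narrow
the gap between $1/2$ and $2/3$ for a common set system~\cite{Hummel}.

\begin{table}[t]
\centering
\begin{tabular}{rll}
\toprule
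 & \textbf{Lower bound} & \textbf{Upper bound}\\
\midrule
\textbf{Existence} & $1/4$ (Theorem~\ref{thm:main}), was $1/6$~\cite{FG25}
 & $1/2$~\cite{Ghodsi}\\
\textbf{Algorithm} & $1/4-\epsilon$ (Theorem~\ref{thm:alg})
 & $1/2$~\cite{Ghodsi}\\
\textbf{Small items} & $1/2-\delta$ (Theorem~\ref{thm:small})
 & $1-1/e+o(1)$~\cite{FG25}\\
\bottomrule
\end{tabular}
\caption{APS guarantees for XOS valuations and arbitrary entitlements. In the
last row, no agent values an item above a $\delta$ fraction of her APS, and
$o(1)$ refers to a growing number of agents.}
\label{tab:results}
\end{table}

\subsection{Additional Related Work}

For XOS valuations and equal entitlements, Ghodsi et al.~\cite{Ghodsi}
guaranteed $1/5$ of the MMS and Akrami et al.~\cite{AMSS} guaranteed $3/13$.
Feige and Grinberg obtained $4/17$ of the APS~\cite{FG25}, and $11/40$ for
sufficiently many agents~\cite{FG26}. Li and Sun~\cite{LS} recently reached
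$5/16$ of the MMS. With arbitrary entitlements, a bidding game gives $1/3$ of
the APS for submodular valuations~\cite{BUF}, but it cannot give any constant
for XOS valuations~\cite{FG25}.

Several of our ingredients come from these papers. Local search with losses
bounded by supporting prices is due to Ghodsi et al. Splitting a bundle into two
candidate pieces is used by Akrami et al. Li and Sun use a potential that
vanishes below the target to guarantee $1/4$ of the MMS, for a class that
contains XOS, after removing large items. Our additions are a score whose
threshold depends on the bundle, which lets large items stay in the instance,
and the splitting lemma.

The potential in Section~\ref{sec:small}, an expected maximum of exponential
variables, is also that of Li and Sun, as is the identity for its increments.
For the MMS, Theorem~\ref{thm:small} is best seen as a by-product of their
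method. We add the analysis in terms of prices that covers the APS and unequal
entitlements.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$ has a
valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ and an \emph{entitlement} $b_i>0$, where
$\sum_i b_i\le1$. We write $b_{\min}=\min_i b_i$. An \emph{allocation} consists
of pairwise disjoint bundles $(A_i)_{i\in N}$. Our valuations are monotone, so
leftover items can be handed out arbitrarily. We identify a vector
$w\in\mathbb{R}_{\ge0}^M$ with the additive function $w(S)=\sum_{e\in S}w(e)$.

\subsection{XOS and Hereditary Set System Valuations}

A valuation is \emph{XOS} if it is the maximum of finitely many non-negative
additive functions, called its \emph{clauses}. All valuations in this paper are
XOS.

A family $\mathcal{F}\subseteq2^M$ containing $\emptyset$ is \emph{hereditary}
if it is closed under taking subsets. Given such a family and a vector $w$, the
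valuation $S\mapsto\max_{T\in\mathcal{F}}w(S\cap T)$ is a \emph{hereditary set
system valuation}. It is XOS, with one clause for each $T\in\mathcal{F}$.

\subsection{The Anyprice Share}

The anyprice share of agent $i$ at entitlement $b$ is
\[
 \APS_i(b)=\min_{p\in\mathbb{R}_{\ge0}^M}\;
 \max\{v_i(S): S\subseteq M,\ p(S)\le b\,p(M)\}.
\]
Let $a_i=\APS_i(b_i)$. An allocation is \emph{$\alpha$-approximate APS} if
$v_i(A_i)\ge\alpha a_i$ for every $i$. Any partition into $n$ bundles has a part
of price at most $p(M)/n$, so $\APS_i(1/n)$ is at least the MMS of $i$. In the
existence proofs we discard agents whose share is zero. We use the definition
only through the following immediate consequence.

\begin{observation}\label{obs:cheap}
For every $p\in\mathbb{R}_{\ge0}^M$ with $p(M)\le1-b_i$, there are a bundle $P$
and a clause $w$ of $v_i$ with $w(P)\ge a_i$ and $p(P)\le b_i(1-b_i)$.
\end{observation}

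\subsection{Rounding}

A \emph{fractional allocation} is a family $x_{ie}\ge0$ with $\sum_i x_{ie}\le1$
for each item $e$. Section~\ref{sec:small} needs one known result.

\begin{theorem}[Bez\'akov\'a and Dani~\cite{BD}]\label{thm:round}
For non-negative additive functions $(w_i)_{i\in N}$ and a fractional allocation
$x$, there is an allocation $A$ such that, for every $i$,
\[
 w_i(A_i)\ge\sum_{e\in M}w_i(e)x_{ie}-\max_{e\in M}w_i(e).
\]
\end{theorem}

\section{Existence}\label{sec:existence}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
For XOS valuations and arbitrary entitlements, a $1/4$-approximate APS
allocation always exists.
\end{theorem}

Fix a target $t_i>0$ for each agent. A \emph{certificate} for agent $i$ is a
triple $C=(A,w,\theta)$, with $A\subseteq M$, $w\in\mathbb{R}_{\ge0}^M$ and
$\theta\ge0$, such that
\[
 S\subseteq A\text{ and }w(S)>\theta\quad\Longrightarrow\quad v_i(S)\ge t_i .
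\]
Its \emph{score} is $s(C)=1-\theta/w(A)$ if $w(A)>\theta$, and $s(C)=0$
otherwise. Thus $0\le s(C)\le1$, and a positive score implies $v_i(A)\ge t_i$.
For any $X\subseteq M$, the triple $C-X=(A\setminus X,w,\theta)$ is again a
certificate.

The \emph{price vector} of $C$ is given by $q_C(X)=w(X\cap A)/w(A)$ if $s(C)>0$,
and $q_C=0$ otherwise. These prices total at most $1$, and they bound the loss
in score when items are taken away.

\begin{lemma}\label{lem:loss}
For every certificate $C$ and $X\subseteq M$, we have $s(C)-s(C-X)\le q_C(X)$.
\end{lemma}

\begin{proof}
If $s(C)=0$, both sides are zero. Otherwise, let $u=w(A)$ and $x=w(X\cap A)$, so
that $q_C(X)=x/u$. If $u-x>\theta$, the loss is
\[
 \frac{\theta}{u-x}-\frac{\theta}{u}
 =\frac{\theta}{u-x}\cdot\frac{x}{u}\le\frac{x}{u}.
\]
If $u-x\le\theta$, the loss is $(u-\theta)/u\le x/u$.
\end{proof}

Next, we need certificates with high scores. Suppose the target is $1$ and a
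bundle has weight $4$. If it splits into two parts of weight exactly $2$, the
threshold $\theta=1$ gives each part a score of $1/2$. For any unequal split,
this threshold gives a total score below $1$. The following lemma recovers the
difference by lowering the thresholds.

\begin{lemma}\label{lem:split}
Let $w(P)=4$ and $w(e)<1$ for all $e\in P$. For $Z\subseteq P$, define
\[
 \theta(Z)=\max\{w(S):S\subseteq Z,\ w(S)<1\}.
\]
Let $X\subseteq P$ maximise $w(X)$ subject to $w(X)\le2$, and let
$Y=P\setminus X$. Then $w(X)>1$, $w(Y)>1$, and
\[
 \frac{\theta(X)}{w(X)}+\frac{\theta(Y)}{w(Y)}\le1 .
\]
\end{lemma}

\begin{proof}
Write $w(X)=2-\delta$ and $w(Y)=2+\delta$, where $\delta\ge0$. The set $Y$
contains an item of positive weight. If $\delta\ge1$, this item could be added
to $X$, contradicting maximality. Hence $\delta<1$, and both parts weigh more
than $1$.

Let $S\subseteq X$ and $S'\subseteq Y$ attain $\theta(X)$ and $\theta(Y)$. These
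sets are disjoint, and their union weighs less than $2$. The union was therefore
a candidate for $X$, which gives
\[
 \theta(X)+\theta(Y)=w(S\cup S')\le w(X)=2-\delta .
\]
Using this inequality and then $\theta(X)\le1$, we obtain
\begin{align*}
 \frac{\theta(X)}{2-\delta}+\frac{\theta(Y)}{2+\delta}
 &\le\theta(X)\left(\frac1{2-\delta}-\frac1{2+\delta}\right)
   +\frac{2-\delta}{2+\delta}\\
 &\le\frac{2\delta+(2-\delta)^2}{4-\delta^2}
  =1-\frac{2\delta(1-\delta)}{4-\delta^2}\le1 .\qedhere
\end{align*}
\end{proof}

It follows that a cheap bundle worth four times the target always contains a
certificate that is worth more than its price.

\begin{lemma}\label{lem:entry}
Let $p,w\in\mathbb{R}_{\ge0}^M$ and $P\subseteq M$. Suppose that
$w(S)\le v_i(S)$ for all $S\subseteq P$, that $w(P)\ge4t_i$, and that
$p(P)\le b_i(1-b_i)$. Then agent $i$ has a certificate $C$, on a bundle
$Z\subseteq P$, with
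\begin{equation}\label{eq:gain}
 b_i\,s(C)-p(Z)\ge b_i^2/2 .
\end{equation}
\end{lemma}

\begin{proof}
Rescale $w$ so that $w(P)=4$. Every $S\subseteq P$ with $w(S)\ge1$ then has
$v_i(S)\ge t_i$.

If some $e\in P$ has $w(e)\ge1$, then $(\{e\},w,0)$ is a certificate with score
$1$. It satisfies~\eqref{eq:gain}, as $b_i-p(e)\ge b_i-p(P)\ge b_i^2$.

Otherwise, take $X$ and $Y$ from Lemma~\ref{lem:split}. A subset of $X$ weighing
more than $\theta(X)$ weighs at least $1$, so $C_X=(X,w,\theta(X))$ is a
certificate. The same holds for $C_Y=(Y,w,\theta(Y))$. By
Lemma~\ref{lem:split}, their scores sum to at least $1$. Hence
\[
 \bigl(b_is(C_X)-p(X)\bigr)+\bigl(b_is(C_Y)-p(Y)\bigr)\ge b_i-p(P)\ge b_i^2,
\]
and one of the two satisfies~\eqref{eq:gain}.
\end{proof}

Algorithm~\ref{alg:search} repeatedly lets an agent with score zero take such a
certificate, at the prices set by the other agents.

\begin{algorithm}[t]
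\caption{Local search over certificates}
\label{alg:search}
\begin{algorithmic}[1]
\STATE let $C_k=(\emptyset,0,0)$ for every $k\in N$
\WHILE{some agent $i$ has $s(C_i)=0$}
 \STATE let $p=\sum_{k\ne i}b_k\,q_{C_k}$
 \STATE find a certificate $C$ for $i$, on a bundle $Z$, with
        $b_is(C)-p(Z)\ge\gamma b_i^2$\label{line:find}
 \STATE let $C_i=C$, and let $C_k=C_k-Z$ for every $k\ne i$
\ENDWHILE
\RETURN the bundles of the certificates $(C_k)_{k\in N}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:terminate}
Let $\gamma>0$. The prices in Algorithm~\ref{alg:search} satisfy
$p(M)\le1-b_i$. If line~\ref{line:find} always succeeds, the algorithm stops
within $1/(\gamma b_{\min}^2)$ iterations and returns an allocation with
$v_i(A_i)\ge t_i$ for every $i$.
\end{lemma}

\begin{proof}
The bound on $p(M)$ holds because each $q_{C_k}$ totals at most $1$. The bundles
stay disjoint, since $Z$ is removed from all other agents.

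Consider $\Phi=\sum_k b_ks(C_k)$, which starts at $0$ and never exceeds $1$. In
an iteration, the term of agent $i$ rises from $0$ to $b_is(C)$. By
Lemma~\ref{lem:loss}, the other terms fall by at most
$\sum_{k\ne i}b_kq_{C_k}(Z)=p(Z)$ in total. Thus $\Phi$ rises by at least
$\gamma b_{\min}^2$, which bounds the number of iterations. At the end all
scores are positive, so all targets are met.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t_i=a_i/4$ and $\gamma=1/2$. In every iteration,
Observation~\ref{obs:cheap} supplies a bundle $P$ and a clause $w$ that satisfy
the hypotheses of Lemma~\ref{lem:entry}. Line~\ref{line:find} therefore
succeeds, and Lemma~\ref{lem:terminate} gives the allocation.
\end{proof}

The same search gives higher ratios against the share of a smaller entitlement.
In particular, every agent can be given $1/2$ of the APS at half her
entitlement.

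\begin{corollary}
For every $\lambda\in(0,1)$, there is an allocation with
$v_i(A_i)\ge(1-\lambda)\APS_i(\lambda b_i)$ for every $i$.
\end{corollary}

\begin{proof}
Let $t_i=(1-\lambda)\APS_i(\lambda b_i)$, and discard agents with $t_i=0$. In an
iteration, there are a bundle $P$ and a clause $w$ with
$w(P)\ge\APS_i(\lambda b_i)$ and $p(P)\le\lambda b_i(1-b_i)$. The certificate
$(P,w,(1-\lambda)w(P))$ has score $\lambda$, and
$\lambda b_i-p(P)\ge\lambda b_i^2$. Apply Lemma~\ref{lem:terminate} with
$\gamma=\lambda$.
\end{proof}

\section{An Approximation Algorithm}\label{sec:algorithm}

Two steps of the proof are computationally hard: finding a valuable affordable
bundle, and finding the best split. We delegate the first to an oracle and solve
the second after rounding. The shares are never needed, since the best
affordable bundle at any prices is worth at least the APS.

A \emph{budget oracle with error $\epsilon$} for agent $i$ takes prices $p$ and
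a budget $B$. It returns a bundle $P$ with $p(P)\le B$ and a non-negative vector
$w$ such that $w(S)\le v_i(S)$ for all $S\subseteq P$ and
\[
 w(P)\ge(1-\epsilon)\max\{v_i(S):p(S)\le B\}.
\]

\begin{theorem}\label{thm:alg}
Let $0<\epsilon<1$. Given budget oracles with error $\epsilon$, a
$\frac{(1-\epsilon)^2}{4}$-approximate APS allocation can be found with
$O(1/b_{\min}^2)$ oracle calls, in time polynomial in the input size,
$1/\epsilon$ and $1/b_{\min}$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:search} with $\gamma=1/2$. The targets
$t_i=(1-\epsilon)^2a_i/4$ appear only in the analysis. To carry out
line~\ref{line:find}, call the oracle of agent $i$ with budget $b_ip(M)$,
obtaining $P$ and $w$. Then $W=w(P)\ge(1-\epsilon)a_i$. If $W=0$, then $a_i=0$
and we discard the agent. This does not change $\Phi$, and it happens at most
$n\le1/b_{\min}$ times.

Otherwise, let $K=\lceil m/\epsilon\rceil$ and
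$\hat w(e)=\lfloor Kw(e)/W\rfloor$ for $e\in P$, with $\hat w(e)=0$ elsewhere.
The vector $w'=(W/K)\hat w$ is at most $w$ on $P$, and
\[
 w'(P)\ge\frac WK(K-m)\ge(1-\epsilon)W\ge4t_i .
\]
Lemma~\ref{lem:entry} thus applies to $w'$. Its proof compares items with a
quarter of the total weight and computes $X$, $\theta(X)$ and $\theta(Y)$. The
last three are subset sum problems over the integers $\hat w(e)$, whose total is
at most $K$, and dynamic programming solves each in $O(mK)$ steps. Scores and
prices are unchanged by scaling, so certificates can be stored with the weights
$\hat w$ and integer thresholds. All numbers then have polynomial length, and
Lemma~\ref{lem:terminate} completes the proof.
\end{proof}

If the clauses are listed in the input, running a knapsack FPTAS on each clause
gives a budget oracle. The algorithm is then polynomial whenever $1/b_{\min}$ is
polynomially bounded.

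\section{Small Items}\label{sec:small}

When items are small, we can divide them fractionally and round afterwards. This
doubles the guarantee.

\begin{theorem}\label{thm:small}
For XOS valuations and arbitrary entitlements, there is an allocation such that,
for every $i$,
\[
 v_i(A_i)\ge\frac{a_i}{2-b_i}-\max_{e\in M}v_i(\{e\}).
\]
\end{theorem}

Following Li and Sun~\cite{LS}, each agent bids on items, and her bids are
multiplied by an exponential random variable. Her fraction of an item is the
probability that her product is the largest. We first bound this probability.

\begin{lemma}\label{lem:race}
Let $\xi_0,\dots,\xi_r$ be independent exponential variables with mean $1$. Let
$\beta_0,\dots,\beta_r>0$ and $z\in[1/2,1]$. Then
\[
 \beta_0\Pr\bigl[\beta_0\xi_0>\beta_k\xi_k\text{ for all }k\ge1\bigr]
 \ge(2z-z^2)\beta_0-z^2\sum_{k=1}^r\beta_k .
\]
\end{lemma}

\begin{proof}
By scaling, assume $\beta_0=1$. Let $B=\sum_{k\ge1}\beta_k$ and
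$L(B)=2z-z^2-z^2B$. Denote the probability by $Q$, and by $Q_k$ the same
probability with competitor $k$ deleted. We show $Q\ge L(B)$ by induction on
$r$. Note that
\[
 \frac1{1+B}-L(B)=\frac{(1-z(1+B))^2}{1+B}\ge0 .
\]
For $r\le1$ we have $Q=1/(1+B)$, so the claim holds.

Let $r\ge2$. Conditioning on which of $\xi_0,\beta_1\xi_1,\dots,\beta_r\xi_r$ is
smallest, memorylessness gives
\begin{equation}\label{eq:rec}
 \Bigl(1+\sum_{k=1}^r\frac1{\beta_k}\Bigr)Q=\sum_{k=1}^r\frac{Q_k}{\beta_k}.
\end{equation}

Suppose $r+B\ge3$. By induction, $Q_k\ge L(B)+z^2\beta_k$, so the right side
of~\eqref{eq:rec} is at least $L(B)\sum_k1/\beta_k+rz^2$. Since
$r+1+B\ge4\ge2/z$, we have $rz^2\ge L(B)$. Hence $Q\ge L(B)$.

In the remaining case, $r=2$ and $B<1$. Then $Q_1=1/(1+\beta_2)$ and
$Q_2=1/(1+\beta_1)$, and the right side of~\eqref{eq:rec} equals
\[
 \frac1{1+B}\Bigl(\frac1{\beta_1}+\frac1{\beta_2}
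 +\frac1{1+\beta_1}+\frac1{1+\beta_2}\Bigr).
\]
The last two fractions sum to at least $1$, so $Q\ge1/(1+B)\ge L(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
A \emph{claim} of agent $i$ is a bundle $P$ together with a clause $w$ of $v_i$
such that $w(P)\ge a_i$. Its bids are $\beta_i(e)=b_iw(e)/w(P)$ for $e\in P$,
and zero elsewhere, so they total $b_i$. Each agent has a finite, non-empty set
of claims. Let $(\xi_i)_{i\in N}$ be independent exponential variables with mean
$1$. Choose one claim $(P_i,w_i)$ per agent so as to maximise
\[
 \Psi=\sum_{e\in M}\E\Bigl[\max_{k\in N}\beta_k(e)\xi_k\Bigr].
\]
Let $Z_{ie}=\max_{k\ne i}\beta_k(e)\xi_k$, where an empty maximum is zero, and
let $x_{ie}=\Pr[\beta_i(e)\xi_i>Z_{ie}]$. For a fixed item these events are
disjoint, so $x$ is a fractional allocation. By memorylessness,
\[
 \E\bigl[\max\{\beta_i(e)\xi_i-Z_{ie},0\}\bigr]=\beta_i(e)x_{ie}.
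\]
Thus $\Psi=\sum_e\E[Z_{ie}]+u_i$, where $u_i=\sum_e\beta_i(e)x_{ie}$. The first
sum does not depend on the claim of agent $i$. Her chosen claim therefore
maximises $u_i$, given the claims of the others.

Let $p=\sum_{k\ne i}\beta_k$, so that $p(M)\le1-b_i$.
Observation~\ref{obs:cheap} gives agent $i$ a claim $(P,w)$ with
$p(P)\le b_i(1-b_i)$. Apply Lemma~\ref{lem:race} with $z=1/(2-b_i)$ to each item
on which this claim bids a positive amount, omitting competitors who bid zero.
Summing over these items yields
\[
 u_i\ge(2z-z^2)b_i-z^2b_i(1-b_i)=b_i\bigl(2z-z^2(2-b_i)\bigr)=\frac{b_i}{2-b_i}.
\]
Since $x_{ie}=0$ outside $P_i$, it follows that
\[
 \sum_e w_i(e)x_{ie}=\frac{w_i(P_i)}{b_i}\,u_i\ge\frac{a_i}{2-b_i}.
\]
Finally, apply Theorem~\ref{thm:round}, and use $v_i(S)\ge w_i(S)$ for all
$S\subseteq M$.
\end{proof}

\section{Constrained Fair Allocation}\label{sec:constraints}

Suppose that agent $i$ may only receive bundles from a hereditary family
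$\mathcal{F}_i$, and that items may be left unallocated. Her share is defined
through the constrained valuation
\[
 v_i'(S)=\max\{v_i(T):T\subseteq S,\ T\in\mathcal{F}_i\}.
\]
We assume no relation between the families of different agents.

\begin{corollary}
For XOS valuations, arbitrary entitlements and arbitrary hereditary families,
the guarantees of Theorems~\ref{thm:main} and~\ref{thm:small} can each be met by
an allocation with $A_i\in\mathcal{F}_i$ for every $i$.
\end{corollary}

\begin{proof}
The valuation $v_i'$ is XOS. Its clauses are the functions
$S\mapsto w(S\cap T)$, where $w$ is a clause of $v_i$ and $T\in\mathcal{F}_i$.
Apply either theorem to these valuations, and replace each bundle by a most
valuable subset in $\mathcal{F}_i$.
\end{proof}

This covers budgets, matroids, conflicting items and interval scheduling, as
well as instances that mix them. For budgets, the size of an item may differ
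between agents. The families are then not nested, so this case lies outside the
results of~\cite{Hummel}.

\begin{corollary}
Suppose that valuations are additive and each agent has her own budget and item
sizes. For every fixed $\epsilon>0$, a feasible $(1/4-\epsilon)$-approximate APS
allocation can be found in time polynomial in the input size and $1/b_{\min}$.
\end{corollary}

\begin{proof}
A budget oracle for $v_i'$ must maximise an additive function under two knapsack
constraints, one for sizes and one for prices. This problem has a
PTAS~\cite{FC}. The bundle it returns is feasible, so $v_i$ and $v_i'$ agree on
its subsets. Apply Theorem~\ref{thm:alg}. Every allocated bundle is a subset of
a bundle returned by the agent's oracle, and is therefore feasible.
\end{proof}

\section{Conclusion}

For XOS valuations and arbitrary entitlements, the optimal APS ratio now lies
between $1/4$ and $1/2$. When items are small, it lies between $1/2$ and $1-1/e$
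in the limit. Closing either gap is open.

Our two arguments have different strengths. Certificates handle large items with
no rounding loss, but charge a newcomer a linear price for everything she takes.
Exponential bids make sharing cheaper, but lose an item in rounding. A potential
with both advantages would be a natural route to the exact ratio $1/2$. It would
also be useful to remove the dependence on $1/b_{\min}$ from the running time.

\begin{thebibliography}{99}

\bibitem{AMSS}
H.~Akrami, K.~Mehlhorn, M.~Seddighin and G.~Shahkarami.
Randomized and deterministic maximin-share approximations for fractionally
subadditive valuations. arXiv:2308.14545, 2023.

\bibitem{BEF}
M.~Babaioff, T.~Ezra and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
arXiv:2103.04304, 2021.

\bibitem{BUF}
G.~Ben Uziahu and U.~Feige.
On fair allocation of indivisible goods to submodular agents. Preprint, 2023.

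\bibitem{BD}
I.~Bez\'akov\'a and V.~Dani.
Allocating indivisible goods. \emph{ACM SIGecom Exchanges}, 5(3):11--18, 2005.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{FG25}
U.~Feige and V.~Grinberg.
Fair allocations with subadditive and XOS valuations. arXiv:2503.10513, 2025.

\bibitem{FG26}
U.~Feige and V.~Grinberg.
On MMS, APS and XOS. Preprint, 2026.

\bibitem{FC}
A.~M.~Frieze and M.~R.~B.~Clarke.
Approximation algorithms for the $m$-dimensional 0--1 knapsack problem:
Worst-case and probabilistic analyses.
\emph{European Journal of Operational Research}, 15(1):100--109, 1984.

\bibitem{Ghodsi}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin and H.~Yami.
Fair allocation of indivisible goods: Beyond additive valuations.
\emph{Artificial Intelligence}, 303:103633, 2022.

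\bibitem{Hummel}
H.~Hummel.
Maximin shares in hereditary set systems.
\emph{ACM Transactions on Economics and Computation}, 13(3), 2025.
arXiv:2404.11582.

\bibitem{LS}
B.~Li and A.~Sun.
Toward constant-factor maximin share guarantees for subadditive valuations.
arXiv:2611.05073, 2026.

\bibitem{LV}
Z.~Li and A.~Vetta.
The fair division of hereditary set systems. arXiv:1812.09561, 2018.

\end{thebibliography}

\end{document}
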